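\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CXF}{C\mathrm{XF}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PGL}{PGL}
\numberwithin{equation}{section}
\title[The RIGP with prescribed ramification]
{The regular inverse Galois problem with prescribed ramification and Hilbert's tenth problem}
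\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every Diophantine problem over $\mathbb Q$ is an instance of the regular inverse Galois problem with prescribed ramification.
More precisely, there are a finite group $\Gamma$ and a curve $C/\mathbb Q$ with $C(\mathbb Q)=\varnothing$ having the following property. From any variety $X/\mathbb Q$ one can compute a tuple of conjugacy classes in a power of $\Gamma$ which is the ramification type of a regular realization over a field $K$ of characteristic $0$ exactly when $X$ or $C$ has a $K$-point.
Thus Hilbert's tenth problem over $\mathbb Q$ reduces to the existence of rational points on Hurwitz spaces. Granting its recently announced negative solution, no algorithm decides which ramification types occur over $\mathbb Q$.
The main step is to find a type with four branch points whose rational realizations exist for exactly one cross-ratio.
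Finally, we show that branch points of realizations sweep out arbitrary Diophantine sets.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic $0$. A \emph{regular realization} of a finite group $G$ over $K$ is a Galois extension $E/K(t)$, with $K$ algebraically closed in $E$, together with an isomorphism $\Gal(E/K(t))\simeq G$. The \emph{regular inverse Galois problem} ($\mathrm{RIGP}$) asks for such a realization of every finite group. Over $\Q$, a solution would settle the classical inverse Galois problem.

The standard approach is to choose the inertia first. By a \emph{ramification type} we mean a tuple $\tau=(G;c_1,\ldots,c_r)$, where the $c_i$ are nonidentity rational conjugacy classes of $G$. Here a class is \emph{rational} if, together with $g$, it contains every generator of $\langle g\rangle$. We say that $\tau$ is \emph{realizable over $K$} if some regular realization of $G$ over $K$ has exactly $r$ branch points $p_1,\ldots,p_r\in\PP^1(\overline K)$, and the inertia groups above $p_i$ are generated by elements of $c_i$. One can also allow nonrational classes, but we will not need them. When $G$ is centerless, Fried and V\"olklein \cite{FV} showed that $\tau$ is realizable over $K$ if and only if the Hurwitz space of $\tau$ has a $K$-point; see \cite{Debes} for a survey.

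Much of inverse Galois theory concerns which types are realizable over $\Q$. Rigidity and the braid orbit criteria give sufficient conditions that can be checked inside $G$ \cite{MM,Vol}, and one would like a condition that is both necessary and sufficient. We show that this problem is as hard as deciding the solvability of arbitrary polynomial equations over $\Q$.

The natural setting for the result is that of fields avoiding a curve. Recall that $K$ is \emph{large} if every smooth curve over $K$ with a $K$-point has infinitely many. Pop proved that $\mathrm{RIGP}$ is solvable over large fields \cite{Pop}. Koenigsmann showed that regular realizability in bounded degree is expressed by existential sentences, and he solved $\mathrm{RIGP}$ over a field with no large subfield \cite{Koe}. A field $K$ \emph{avoids} a curve $C$ if $C(K)=\varnothing$. Recently, Ye solved $\mathrm{RIGP}$ over the fields that are existentially closed among those avoiding a curve of positive genus \cite{Ye}. In all these results one is free to choose the type. Our main theorem is a converse to Koenigsmann's observation: over the fields avoiding one particular curve, \emph{every} existential sentence expresses the realizability of a type.

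\begin{theorem}\label{thm:main}
Let $k_0$ be a number field. There are a centerless finite group $\Gamma$ and a smooth geometrically integral curve $C/\Q$ of genus at least $2$, with $C(k_0)=\varnothing$ and with a $\Q$-point on its smooth completion, such that the following holds.
From any variety $X/\Q$ one can compute a ramification type $\tau_X$, whose group is a power of $\Gamma$, such that for every field $K$ of characteristic $0$,
\[
 \tau_X\text{ is realizable over }K
 \quad\Longleftrightarrow\quad
 X(K)\neq\varnothing\ \text{ or }\ C(K)\neq\varnothing .
\]
In particular, $\tau_X$ is realizable over $k_0$ if and only if $X(k_0)\neq\varnothing$.
\end{theorem}

Varieties here are arbitrary schemes of finite type, given by equations. The group $\Gamma$ has index $4$ in $S_9\times S_{49}\times S_{\ell^2}$, where $\ell$ is any sufficiently large prime.

Every large field of characteristic $0$ has points on $C$. Hence each $\tau_X$ is realizable over $\mathbb R$, over every $\Q_p$ and over $\Q((u))$. The last of these gives a geometrically irreducible component of its Hurwitz space that is defined over $\Q$. So none of the usual local or group-theoretic obstructions applies to $\tau_X$.

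\begin{corollary}\label{cor:h10}
Let $k_0$ be a number field. Hilbert's tenth problem over $k_0$ is many-one reducible to the problem of deciding whether a ramification type is realizable over $k_0$. This holds even if one only considers types whose group is a power of $\Gamma$ and which are realizable over every large field of characteristic $0$.
\end{corollary}

A negative solution of Hilbert's tenth problem over $\Q$ has recently been announced; see \cite{Sun}. None of our proofs uses it. Granting it, Corollary~\ref{cor:h10} shows that \emph{no algorithm decides whether a ramification type is realizable over $\Q$}, and so none decides whether a Hurwitz space has a rational point. It then also follows that, if ZFC proves only true arithmetic statements, there is a type whose realizability over $\Q$ is independent of ZFC.

Johnson and Ye proved that the theory of fields of characteristic $0$ avoiding $C$ has a model companion $\CXF$ \cite[Theorem~2.1]{JY}. Taking $X$ to be empty gives a Galois-theoretic description of this theory for our curve.

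\begin{corollary}\label{cor:cxf}
There is a ramification type $\tau$ such that a field of characteristic $0$ avoids $C$ if and only if $\tau$ is not realizable over it. Thus $\CXF$ is the model companion of the theory of fields of characteristic $0$ that do not realize $\tau$.
\end{corollary}

We do not decide $\mathrm{RIGP}$ itself, nor the question about model-complete fields in \cite[Question~6.2]{Ye}. The groups $\Gamma^s$ are all regularly realizable over $\Q$, and the difficulty lies entirely in the type.

The proof of Theorem~\ref{thm:main} has to overcome the following obstacle. A Hurwitz space is finite \'etale over the configuration space of branch points, so over $\overline K$ a type imposes no equation on the branch points. We impose equations arithmetically instead. Proposition~\ref{prop:harmonic} gives a type with four branch points that is realized over $\Q$ at $0,\infty,1,-1$, and whose realizations at any other cross-ratio produce points on $C$. Faltings' theorem and a height estimate let us arrange that $C(k_0)=\varnothing$. Over a field avoiding $C$, this type therefore forces four rational branch points to be harmonic.

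Passing to a power of $\Gamma$, we impose this condition on many quadruples of branch points at once. By the classical constructions of von Staudt, harmonic quadruples encode addition and multiplication. Some care is needed to keep the branch points distinct and the compositum of the covers regular. This is done in Section~\ref{sec:construction}.

Section~\ref{sec:comparison} compares the theorem with earlier work. Finally, Section~\ref{sec:sets} extends it from sentences to formulas, which gives an undecidability statement over $\Q(T)$ that rests only on published results.

\section{Preliminaries for the reduction}

All fields have characteristic $0$. Regular realizations remain regular under extension of constants, with the same group, branch points and inertia groups. We use the following case of the branch cycle lemma \cite[Lemma~2.8]{Vol}.

\begin{fact}\label{fact:bcl}
Let $E/\Q(t)$ be a regular realization of $G$, and let $p\in\PP^1(\Q)$. Then the generators of the inertia groups above $p$ form a single conjugacy class of $G$, which is therefore rational.
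\end{fact}

\begin{lemma}\label{lem:rational}
Let $\tau=(G;c_1,\ldots,c_r)$ be a ramification type whose classes are pairwise distinct. In every realization of $\tau$ over $K$, all branch points lie in $\PP^1(K)$.
\end{lemma}

\begin{proof}
Let $E/K(t)$ be a realization. An element $\sigma\in\Gal(\overline K/K)$ acts on the field $E\otimes_K\overline K$ and commutes with $G$. It takes a place above $p$ to a place above $\sigma(p)$ with the same stabilizer in $G$. So if $\sigma(p_i)=p_j$, then an element of $c_i$ and an element of $c_j$ generate the same subgroup. The classes are rational, so $c_i=c_j$ and $i=j$.
\end{proof}

For distinct $p_1,\ldots,p_4\in\PP^1(K)$, the \emph{cross-ratio} of $(p_1,p_2,p_3,p_4)$ is the image of $p_4$ under the element of $\PGL_2(K)$ that sends $p_1,p_2,p_3$ to $0,\infty,1$. The quadruple is \emph{harmonic} if its cross-ratio is $-1$. This property is preserved by $\PGL_2(K)$ and by passing to $(p_3,p_4,p_1,p_2)$. For quadruples of distinct points, a direct computation gives
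\begin{align}
 (m,\infty,x,y)\text{ is harmonic}&\iff x+y=2m,\label{eq:midpoint}\\
 (u,-u,1,w)\text{ is harmonic}&\iff w=u^2.\label{eq:square}
\end{align}

\section{Criterion for four branch points to be harmonic}

\begin{proposition}\label{prop:harmonic}
Let $k_0$ be a number field. There are a smooth geometrically integral affine curve $C/\Q$ and a ramification type $\delta=(\Gamma;d_1,d_2,d_3,d_4)$ such that:
\begin{enumerate}
\item $C$ has genus at least $2$, $C(k_0)=\varnothing$, and the smooth completion of $C$ has a $\Q$-point;
\item $\Gamma$ is centerless and has a subgroup $\Gamma_0$ of index $2$ containing every proper normal subgroup; the classes $d_1,d_2$ are distinct and lie in $\Gamma_0$, while $d_3,d_4$ lie outside $\Gamma_0$;
\item $\delta$ has a realization over $\Q$ with branch points $(p_1,p_2,p_3,p_4)=(0,\infty,1,-1)$;
\item if $K$ avoids $C$ and $\delta$ has a realization over $K$ with branch points $p_1,\ldots,p_4\in\PP^1(K)$, then $(p_1,p_2,p_3,p_4)$ is harmonic.
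\end{enumerate}
\end{proposition}

We build $\delta$ from three members of one family of covers. For an odd integer $n=2a+1\geq5$, let $\delta_n$ be the ramification type with group $S_n$ whose classes have cycle types
\[
 (a,a,1),\qquad (n),\qquad (2,1^{n-2}),\qquad (2,1^{n-2}),
\]
and put
\begin{equation}\label{eq:beta}
 \beta_n(y)=y^{a+1}\left(\frac{y-n}{1-ny}\right)^{a}.
\end{equation}

\subsection{A family of covers with four branch points}

\begin{lemma}\label{lem:necessary}
If $\delta_n$ has a realization over $K$ with branch points $(0,\infty,1,\lambda)$, where $\lambda\in K$, then $\lambda=\beta_n(y)$ for some $y\in K$.
\end{lemma}

\begin{proof}
The fixed field of $S_{n-1}$ gives a cover $f:Y\to\PP^1_K$ of degree $n$, with $Y$ geometrically integral. The Riemann--Hurwitz formula gives
\[
 2g(Y)-2=-2n+2(a-1)+(n-1)+1+1=-2.
\]
The pole of $f$, its simple zero, and the ramification points above $1$ and $\lambda$ are each unique, hence $K$-rational. So $Y\simeq\PP^1_K$. Choose a coordinate $z$ in which the pole is $z=1$ and the ramification points above $1$ and $\lambda$ are $z=\infty$ and $z=0$, respectively. Then
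\[
 f(z)=\frac{(z-y)(z^2+bz+c)^a}{(z-1)^n}
\]
with $y,b,c\in K$ and $yc\neq0$. Ramification at $z=\infty$ means that the coefficient of $1/z$ in the expansion of $f$ vanishes. Ramification at $z=0$ means that $f'/f$ vanishes there. These conditions read
\[
 -y+ab+n=0,\qquad -\frac1y+\frac{ab}{c}+n=0.
\]
Eliminating $b$ gives $c(1-ny)=y(y-n)$. Here $1-ny\neq0$, since the right-hand side does not vanish at $y=1/n$. Therefore $\lambda=f(0)=yc^a=\beta_n(y)$.
\end{proof}

\begin{lemma}\label{lem:existence}
The type $\delta_n$ has a realization $E_n/\Q(t)$ with branch points $(0,\infty,1,-1)$. If $n$ is a square, we can take the fixed field of $A_n$ to be $\Q(t,\sqrt{t^2-1})$.
\end{lemma}

\begin{proof}
Consider the polynomial
\[
 f(z)=z\left(\frac{n-z^2}{n-1}\right)^{a},
 \qquad\text{for which}\qquad
 f'(z)=\frac{n(n-z^2)^{a-1}(1-z^2)}{(n-1)^a}.
\]
Since $f(\pm1)=\pm1$, the cover $f$ is branched exactly at $0,\infty,1,-1$, with the required cycle types.

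Its geometric monodromy group is primitive. Indeed, a block containing the fixed point of a permutation of type $(a,a,1)$ is stable under that permutation. So it has size $1$, $a+1$ or $n$, and $a+1$ does not divide $n$. A primitive group containing a transposition is $S_n$. Hence the splitting field $E_n$ of $f(z)-t$ has group $S_n$ over both $\Q(t)$ and $\overline\Q(t)$, and is regular.

Let $\kappa$ be the leading coefficient of $f$. Counting the zeros $\xi$ of $f'$ with multiplicity, the discriminant of $f(z)-t$ is
\[
 (-1)^{n(n-1)/2}\,n^n\kappa^{n-1}\prod_{\xi}\bigl(f(\xi)-t\bigr)
 =(-1)^{a}\,n^n\kappa^{2a}\,t^{2a-2}(t^2-1).
\]
If $n$ is a square, then $n\equiv1\pmod 8$ and $a$ is even. The discriminant is then $t^2-1$ times a square.
\end{proof}

\subsection{The excluded curve}

The function $\beta_n$ has degree $n$. It has zeros of orders $a+1$ and $a$ at $0$ and $n$, and poles of orders $a+1$ and $a$ at $\infty$ and $1/n$. Moreover,
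\[
 \frac{\beta_n'(y)}{\beta_n(y)}=-\frac{n(a+1)(y-1)^2}{y(y-n)(1-ny)},
 \qquad \beta_n(1)=1,\qquad \beta_n(-1)=-1.
\]
In particular, $\beta_n$ is finite \'etale over $U=\PP^1\setminus\{0,1,\infty\}$.

We use two standard finiteness theorems. The first is due to Faltings \cite{Faltings}, and the second to Northcott and Kronecker \cite[Theorems~1.6.8 and~1.5.9]{BG}. We write $h$ for the absolute logarithmic height.

\begin{fact}\label{fact:faltings}
A smooth geometrically integral curve of genus at least $2$ over a number field has finitely many rational points.
\end{fact}

\begin{fact}\label{fact:northcott}
A number field has finitely many elements of height below a given bound. Its nonzero elements of height $0$ are its roots of unity.
\end{fact}

\begin{lemma}\label{lem:height}
Let $k_0$ be a number field and let $\lambda\in k_0\setminus\{0,1,-1\}$. Then $\lambda\in\beta_n(k_0)$ for only finitely many $n$.
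\end{lemma}

\begin{proof}
Suppose that $\lambda=\beta_n(y_n)$ with $y_n\in k_0$ for infinitely many $n=2a+1$. Put $w_n=y_n(y_n-n)/(1-ny_n)$. Then $y_nw_n\neq0$ and
\begin{equation}\label{eq:yw}
 \lambda=y_nw_n^{a},\qquad y_n^2+n(w_n-1)y_n-w_n=0.
\end{equation}
The second equation gives $|y_n|\leq\max(1,|w_n|)$ at each finite place, and $|y_n|\leq(2n+1)\max(1,|w_n|)$ in each complex embedding. Hence $h(y_n)\leq h(w_n)+\log(2n+1)$. The first equation gives $a\,h(w_n)\leq h(\lambda)+h(y_n)$. Together,
\[
 (a-1)\,h(w_n)\leq h(\lambda)+\log(2n+1),
\]
so $h(w_n)\to0$.

By Fact~\ref{fact:northcott}, for large $n$ the element $w_n$ is one of the finitely many roots of unity in $k_0$. Then $y_n=\lambda w_n^{-a}$ also takes finitely many values. So the same pair $(y,w)$ satisfies the second equation in \eqref{eq:yw} for two different $n$. This forces $w=1$ and $y^2=1$, whence $\lambda=\pm1$, a contradiction.
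\end{proof}

Let $\ell\geq11$ be a prime, and put
\[
 n_1=9,\qquad n_2=49,\qquad n_3=\ell^2.
\]
These are pairwise coprime odd squares. Define the affine curve
\begin{equation}\label{eq:curve}
 C=\bigl\{(\lambda,y_1,y_2,y_3):\ \lambda\neq0,\pm1,\quad
 \beta_{n_1}(y_1)=\beta_{n_2}(y_2)=\beta_{n_3}(y_3)=\lambda\bigr\}.
\end{equation}

\begin{lemma}\label{lem:curve}
The curve $C$ is smooth and geometrically integral, has genus at least $2$, and has a $\Q$-point on its smooth completion. Given a number field $k_0$, we have $C(k_0)=\varnothing$ for all sufficiently large $\ell$.
\end{lemma}

\begin{proof}
Let $C^+$ be the fiber product of the three covers $\beta_{n_i}$ over $U$. It is finite \'etale of degree $n_1n_2n_3$ over $U$, hence smooth. The degree of each geometric component is divisible by every $n_i$, so $C^+$ is geometrically integral. The curve $C$ is the complement in $C^+$ of the fiber above $\lambda=-1$, and that fiber contains the rational point $y_1=y_2=y_3=-1$.

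Let $Z$ be the smooth completion of the fiber product of $\beta_9$ and $\beta_{49}$ over $U$. It is geometrically integral for the same reason, and it does not depend on $\ell$. The map $y_1:Z\to\PP^1$ has degree $49$. The four zeros and poles of $\beta_9$ have orders $e\in\{4,5\}$, and those of $\beta_{49}$ have orders $e'\in\{24,25\}$. By Abhyankar's lemma, every point of $Z$ above one of the four zeros and poles of $\beta_9$ has ramification index of the form $e'/\gcd(e,e')\geq5$. Therefore
\[
 2g(Z)-2\geq49\left(-2+4\cdot\tfrac45\right)>0.
\]
Since $C$ dominates $Z$, it also has genus at least $2$.

By Fact~\ref{fact:faltings}, the set $\Lambda$ of all $\lambda\in k_0\setminus\{0,\pm1\}$ lying in $\beta_9(k_0)\cap\beta_{49}(k_0)$ is finite. By Lemma~\ref{lem:height}, $\Lambda$ is disjoint from $\beta_{\ell^2}(k_0)$ for all large $\ell$. For such $\ell$ we have $C(k_0)=\varnothing$.
\end{proof}

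\subsection{Proof of Proposition~\ref{prop:harmonic}}

\begin{proof}
Choose $\ell$ and $C$ as in Lemma~\ref{lem:curve}. This gives (i).

\smallskip
\noindent\emph{Step 1: The group.}
Put
\[
 \Gamma=\bigl\{(g_1,g_2,g_3)\in S_{n_1}\times S_{n_2}\times S_{n_3}:
 \sgn g_1=\sgn g_2=\sgn g_3\bigr\}
\]
and $\Gamma_0=A_{n_1}\times A_{n_2}\times A_{n_3}$. The centralizer of $\Gamma_0$ in $\Gamma$ is trivial, so $\Gamma$ is centerless. Suppose a normal subgroup $N$ contains an element $g\notin\Gamma_0$. All components of $g$ are nontrivial. Taking commutators with $g$ shows that $N$ meets each simple factor $A_{n_i}$ nontrivially. So $N$ contains $\Gamma_0$, and $N=\Gamma$.

\smallskip
\noindent\emph{Step 2: The realization.}
Let $E$ be the compositum of the fields $E_{n_1},E_{n_2},E_{n_3}$ of Lemma~\ref{lem:existence}. They have the same quadratic subextension, so $\Gal(E/\Q(t))\subseteq\Gamma$. The subgroup $\Gal(E\overline\Q/\overline\Q(t))$ surjects onto each $S_{n_i}$. Its composition factors thus include the four distinct simple groups $\mathbb Z/2$, $A_{n_1}$, $A_{n_2}$ and $A_{n_3}$, so its order is at least $|\Gamma|$. Hence both groups equal $\Gamma$, and $E$ is a regular realization of $\Gamma$.

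Let $d_1,\ldots,d_4$ be its inertia classes at $0,\infty,1,-1$. They are rational by Fact~\ref{fact:bcl}, and they project to the classes of $\delta_{n_i}$. The cycle types $(a,a,1)$ and $(n)$ are distinct and even, and transpositions are odd. This proves (ii) and (iii).

\smallskip
\noindent\emph{Step 3: The cross-ratio.}
Take a realization as in (iv). After changing the coordinate $t$ over $K$, its branch points are $(0,\infty,1,\lambda)$, where $\lambda$ is the cross-ratio. The projection $\Gamma\to S_{n_i}$ gives a realization of $\delta_{n_i}$ with the same branch points. By Lemma~\ref{lem:necessary}, there are $y_i\in K$ with $\lambda=\beta_{n_i}(y_i)$ for $i=1,2,3$. If $\lambda\neq-1$, then $(\lambda,y_1,y_2,y_3)\in C(K)$. So $\lambda=-1$, which proves (iv).
\end{proof}

\section{Proof of the main theorem and the construction of the type}\label{sec:construction}

Fix $C$ and $\delta=(\Gamma;d_1,\ldots,d_4)$ as in Proposition~\ref{prop:harmonic}.

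Let $I$ be a finite set, and let $Q_1,\ldots,Q_s$ be ordered quadruples, each consisting of four distinct elements of $I$. The \emph{edge} of a quadruple is the unordered pair of its last two entries. We call $\mathcal D=(I;Q_1,\ldots,Q_s)$ a \emph{diagram} if:
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=3em]
\item every element of $I$ occurs in some quadruple, and every edge has an endpoint that occurs in at least two quadruples;
\item the $s$ edges are distinct and form a forest.
\end{enumerate}
A \emph{$K$-solution} of $\mathcal D$ is an injective map $I\to\PP^1(K)$, $i\mapsto p_i$, that takes each $Q_j$ to a harmonic quadruple. The two conditions will ensure that branch points are rational and that a compositum of covers is regular.

The next two propositions pass from equations to diagrams, and from diagrams to types.

\begin{proposition}\label{prop:diagram}
From a finite system $\Sigma$ of polynomial equations over $\Q$, one can compute a diagram $\mathcal D$ such that, for every field $K$, the system $\Sigma$ has a solution in $K$ if and only if $\mathcal D$ has a $K$-solution.
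\end{proposition}

\begin{proposition}\label{prop:type}
From a diagram $\mathcal D=(I;Q_1,\ldots,Q_s)$, one can compute a ramification type $\tau=(\Gamma^s;(c_i)_{i\in I})$ such that, for every field $K$:
\begin{enumerate}
\item every $K$-solution $(p_i)_{i\in I}$ of $\mathcal D$ is the tuple of branch points of a realization of $\tau$ over $K$;
\item if $K$ avoids $C$, the tuple of branch points of every realization of $\tau$ over $K$ is a $K$-solution of $\mathcal D$.
\end{enumerate}
\end{proposition}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement that $X(K)\neq\varnothing$ or $C(K)\neq\varnothing$ is a finite disjunction of solvability statements for systems of equations and inequations over $\Q$. We remove the inequations by adding variables for inverses, and we remove the disjunctions by multiplying equations. This gives a single system $\Sigma$ which, for every $K$, has a solution in $K$ exactly when $X$ or $C$ has a $K$-point. Let $\mathcal D$ be its diagram, and let $\tau_X$ be the type of $\mathcal D$.

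If $X$ or $C$ has a $K$-point, then $\mathcal D$ has a $K$-solution. So $\tau_X$ is realizable over $K$ by Proposition~\ref{prop:type}(i).

Conversely, suppose that $\tau_X$ is realizable over $K$ and that $C(K)=\varnothing$. By Proposition~\ref{prop:type}(ii), $\mathcal D$ has a $K$-solution. Hence $\Sigma$ has a solution in $K$, and $X(K)\neq\varnothing$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:h10} and~\ref{cor:cxf}]
Write $k_0=\Q(\alpha)$. Given a system of equations over $k_0$, replace $\alpha$ by a new variable and require this variable to be a root of the minimal polynomial of $\alpha$. This defines a variety $X/\Q$. Each root in $k_0$ is the image of $\alpha$ under an automorphism of $k_0$. So the original system has a solution in $k_0$ if and only if $X(k_0)\neq\varnothing$, that is, if and only if $\tau_X$ is realizable over $k_0$.

The smooth completion of $C$ has a $\Q$-point, so it has infinitely many points over any large field. Thus $C$ has points over every large field, and $\tau_X$ is realizable there. This proves Corollary~\ref{cor:h10}. For Corollary~\ref{cor:cxf}, take $\tau=\tau_\varnothing$ and use \cite[Theorem~2.1]{JY}.
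\end{proof}

\begin{remark}
The equivalence in Theorem~\ref{thm:main} is explicit and holds for every prime $\ell\geq11$. Only the assertion $C(k_0)=\varnothing$ requires $\ell$ to be large, and our bound is ineffective because it uses Faltings' theorem. This does not affect Corollary~\ref{cor:h10}, since $\ell$ is a single integer independent of $X$.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:diagram}}\label{sec:staudt}

\begin{proof}
We reduce $\Sigma$ to linear equations and squarings, and then express these using \eqref{eq:midpoint} and \eqref{eq:square}. Free parameters keep the points distinct.

\smallskip
\noindent\emph{Step 1: Linear equations and squarings.}
Adding variables for intermediate products, we may assume that the equations of $\Sigma$ have degree at most $2$ in a tuple of variables $x$. Every such polynomial is a $\Q$-linear combination of squares of polynomials of degree at most $1$. So there are $f_1,\ldots,f_J\in\Q[x]$ of degree at most $1$, with $J\geq1$, such that $\Sigma$ is a system of linear equations in $f_1^2,\ldots,f_J^2$.

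Take a new variable $z$, and put
\[
 F_N(x,z)=f_{\lceil N/3\rceil}(x)+Nz,\qquad 1\leq N\leq 3J.
\]
The expression $(f_j+Nz)^2$ is quadratic in $N$. By Lagrange interpolation at $N=0$, the polynomial $f_j^2$ is a $\Q$-linear combination of $F_{3j-2}^2$, $F_{3j-1}^2$ and $F_{3j}^2$. We can thus rewrite $\Sigma$ as a system of linear equations in the $F_N^2$.

Let $\Sigma'$ be the following system in unknowns $u_N,v_N,w_N$, for $1\leq N\leq3J$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item affine linear equations saying that $(u_N)_N$ lies in the image of the affine map $(F_N)_N$;
\item the rewritten equations of $\Sigma$, with $w_N$ in place of $F_N^2$;
\item $u_N+v_N=0$ for all $N$;
\item $w_N=u_N^2$ for all $N$.
\end{enumerate}
A solution of $\Sigma'$ in $K$ gives a solution of $\Sigma$ in $K$. Conversely, if $x$ solves $\Sigma$, then
\[
 u_N=F_N(x,z),\qquad v_N=-F_N(x,z),\qquad w_N=F_N(x,z)^2
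\]
solves $\Sigma'$ for every $z\in K$. As polynomials in $z$, these have the pairwise distinct leading terms $Nz$, $-Nz$ and $N^2z^2$. So for all but finitely many $z$, the elements $0,1,u_N,v_N,w_N$ are pairwise distinct.

Let $I_0$ be the set of symbols $0,1,u_N,v_N,w_N$. Clearing denominators and padding with the symbol $0$, we write each equation in (a), (b) and (c) as
\begin{equation}\label{eq:linear}
 e_1+\cdots+e_k=e'_1+\cdots+e'_k,
\end{equation}
where $k\geq1$ and $e_j,e'_j\in I_0$, with repetitions allowed. The equations in (c) become $u_N+v_N=0+0$.

\smallskip
\noindent\emph{Step 2: The diagram.}
For each equation \eqref{eq:linear}, put $L=2k+1$. Introduce new symbols $b_0,\ldots,b_k$ and $q_i$, for $i\in\mathbb Z/2L$, which are used for this equation only. Consider the word
\[
 (m_1,\ldots,m_{2L})=
 (b_0,e_1,b_1,\ldots,e_k,b_k,\ b_0,e'_1,b_1,\ldots,e'_k,b_k).
\]
We attach to the equation the quadruples
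\begin{equation}\label{eq:quadruples}
 (m_i,\infty,q_{i-1},q_i)\quad(1\leq i<2L),
 \qquad\text{and}\qquad
 (q_{2L-1},q_0,b_k,\infty).
\end{equation}
Let $I$ consist of $I_0$, the symbol $\infty$, and all the new symbols. The quadruples of $\mathcal D$ are those in \eqref{eq:quadruples}, for every equation \eqref{eq:linear}, together with
\begin{equation}\label{eq:squarings}
 (u_N,v_N,1,w_N),\qquad 1\leq N\leq3J.
\end{equation}

Every symbol occurs in a quadruple. Each edge contains one of the symbols $q_i$, $\infty$ or $1$, and each of these occurs in at least two quadruples. So (D1) holds. The edges form a path $q_0,\ldots,q_{2L-1}$ for each equation, a star with center $\infty$, and a star with center $1$. These trees are disjoint, so (D2) holds.

\smallskip
\noindent\emph{Step 3: From the diagram to the equations.}
Take a $K$-solution of $\mathcal D$, and identify symbols with their images. Applying an element of $\PGL_2(K)$, we may assume that $0,1,\infty$ have their usual meaning. By \eqref{eq:midpoint}, the quadruples \eqref{eq:quadruples} are harmonic if and only if
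\begin{equation}\label{eq:reflections}
 q_{i-1}+q_i=2m_i,\qquad 1\leq i\leq 2L.
\end{equation}
Taking the alternating sum gives $\sum_i(-1)^im_i=0$. Since $L$ is odd, the two occurrences of each $b_j$ cancel, and
\begin{equation}\label{eq:alternating}
 \sum_{i=1}^{2L}(-1)^im_i=(e_1+\cdots+e_k)-(e'_1+\cdots+e'_k).
\end{equation}
So (a), (b) and (c) hold. Now (d) follows from \eqref{eq:squarings} and \eqref{eq:square}. Hence $\Sigma$ has a solution in $K$.

\smallskip
\noindent\emph{Step 4: From the equations to the diagram.}
Suppose that $\Sigma$ has a solution in $K$. By Step~1, choose a solution of $\Sigma'$ in which the symbols of $I_0$ take distinct values. For each equation \eqref{eq:linear}, regard $q_0,b_0,\ldots,b_k$ as independent variables, and define $q_1,\ldots,q_{2L-1}$ by the first $2L-1$ relations in \eqref{eq:reflections}. The last relation then holds by \eqref{eq:alternating}.

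It remains to choose values in $K$ for the variables so that all points are distinct. As $K$ is infinite, it suffices to show that distinct symbols give distinct polynomials. The coefficient of $q_0$ in $q_i$ is $(-1)^i$, and $q_0$ appears in no symbol other than the $q_i$ of its own equation. So we only need to compare $q_i$ and $q_j$ for the same equation, with $i\neq j$ of the same parity.

In this case $q_i-q_j$ is, up to sign, twice the alternating sum of the letters along the shorter arc between $i$ and $j$ in the cyclic word $(m_1,\ldots,m_{2L})$. This arc has at least $2$ and fewer than $L$ letters. Of any two consecutive letters at least one is some $b_\nu$, and the two occurrences of $b_\nu$ are $L$ steps apart. So some variable $b_\nu$ occurs exactly once in the arc, and $q_i\neq q_j$. This gives a $K$-solution of $\mathcal D$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:type}}

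\begin{proof}
\emph{Step 1: The type.}
For $i\in I$ and $1\leq j\leq s$, put $c_{i,j}=d_\nu$ if $i$ is the $\nu$-th entry of $Q_j$, and $c_{i,j}=\{1\}$ if $i$ does not occur in $Q_j$. Then
\[
 c_i=c_{i,1}\times\cdots\times c_{i,s}
\]
is a rational conjugacy class of $\Gamma^s$. It is nonidentity by (D1).

The classes $c_i$ are pairwise distinct. Indeed, suppose that $c_i=c_{i'}$ with $i\neq i'$. Then $i$ and $i'$ occur in the same quadruples. By Proposition~\ref{prop:harmonic}(ii), the only possible coincidence among $d_1,\ldots,d_4$ is $d_3=d_4$. So $\{i,i'\}$ is the edge of each of these quadruples. By (D2) there is only one such quadruple, which contradicts (D1).

\smallskip
\noindent\emph{Step 2: Realizations give solutions.}
Suppose that $K$ avoids $C$, and take a realization of $\tau$ over $K$ with branch points $(p_i)_{i\in I}$. They lie in $\PP^1(K)$ by Lemma~\ref{lem:rational}. The $j$-th projection $\Gamma^s\to\Gamma$ gives a realization of $\delta$ over $K$ whose branch points are indexed by $Q_j$. They form a harmonic quadruple by Proposition~\ref{prop:harmonic}(iv). This proves (ii).

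\smallskip
\noindent\emph{Step 3: Solutions give realizations.}
Let $(p_i)_{i\in I}$ be a $K$-solution. For each $j$, some element of $\PGL_2(K)$ takes the points indexed by $Q_j$ to $(0,\infty,1,-1)$. Extend constants in Proposition~\ref{prop:harmonic}(iii) and pull back by this element. We obtain a realization $M_j/K(t)$ of $\delta$ with branch points indexed by $Q_j$.

Put $\overline M_j=M_j\overline K$. By Proposition~\ref{prop:harmonic}(ii), $\overline M_j/\overline K(t)$ has a unique quadratic subextension $R_j$. It is contained in every nontrivial Galois subextension, and it is branched exactly at the two points indexed by the edge of $Q_j$.

By (D2), we may order the quadruples so that each edge has an endpoint lying on no earlier edge. We claim that $\overline M_1\cdots\overline M_j$ has group $\Gamma^j$ over $\overline K(t)$. Assume this for $j-1$. Every homomorphism $\Gamma^{j-1}\to\{\pm1\}$ is trivial on $\Gamma_0^{j-1}$. So every quadratic subextension of $\overline M_1\cdots\overline M_{j-1}$ lies in $R_1\cdots R_{j-1}$. The field $R_j$ is not one of these, since it has a new branch point. Hence the Galois extension
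\[
 \overline M_j\cap(\overline M_1\cdots\overline M_{j-1})
\]
of $\overline K(t)$ does not contain $R_j$, and is therefore trivial. This proves the claim.

Let $M=M_1\cdots M_s$. The group $\Gal(M/K(t))$ embeds in $\Gamma^s$, and it contains $\Gal(M\overline K/\overline K(t))=\Gamma^s$. So $M/K(t)$ is a regular realization of $\Gamma^s$, unramified away from the $p_i$. The $j$-th component of an inertia generator above $p_i$ generates an inertia group of $M_j$ above $p_i$. As $c_{i,j}$ is rational, this component lies in $c_{i,j}$. Thus $M$ has type $\tau$, which proves (i).
\end{proof}

\section{Comparison with earlier constructions}\label{sec:comparison}

\begin{remark}
Diaz, Donagi and Harbater \cite{DDH} used Belyi's theorem to show that every curve over $\overline\Q$ occurs as a Hurwitz space of covers with four branch points. That is a geometric universality statement in dimension one. Realizability of a type concerns the rational points on all components of a Hurwitz space at once, and Theorem~\ref{thm:main} treats varieties of every dimension.

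The use of rational points on Hurwitz curves to rule out realizations goes back at least to D\`ebes and Fried \cite{DF}, who relate dihedral types to modular curves. Explicit Belyi maps arising from families with four branch points, of which $\beta_n$ is an example, are studied by Roberts \cite{Roberts}. The feature of $\delta$ that we need is that exactly one cross-ratio survives.
\end{remark}

\begin{remark}
Encoding equations by configurations is an idea of von Staudt. It underlies Mn\"ev's universality theorem \cite{Mnev}, Sturmfels' theorem relating matroid realizability over $\Q$ to Hilbert's tenth problem \cite{Sturmfels}, and Vakil's work on Murphy's law \cite{Vakil}. Proposition~\ref{prop:diagram} is a version on the projective line, adapted to condition (D2). In those works the equations hold on the moduli space itself. Here the Hurwitz space is smooth and dominates the configuration space, and the equations hold only at its points over fields avoiding $C$.
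\end{remark}

\begin{remark}
The parameter varieties of \cite[Proposition~4.1]{Ye} use every nonidentity conjugacy class many times, and they admit no dominant map to a curve of positive genus. Our types use each class at most once, and each quadruple of the diagram gives a map to such a curve. The two results apply together to a model $K$ of $\CXF$, for the curve \eqref{eq:curve}. Every finite group is regularly realizable over $K$ by \cite[Corollary~1.2]{Ye}. By Theorem~\ref{thm:main}, the set of types realizable over $K$ determines the whole existential theory of $K$.
\end{remark}

\section{Extensions to Diophantine sets}\label{sec:sets}

The construction also controls the position of the branch points. Keep $C$ and $\Gamma$ as in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sets}
From an existential formula $\varphi(x_1,\ldots,x_d)$ in the language of rings, one can compute a ramification type $\tau_\varphi$, whose group is a power of $\Gamma$, with the following property. Let $K$ avoid $C$, and let $\theta_1,\ldots,\theta_d\in K\setminus\{0,1\}$ be distinct. Then $K\models\varphi(\theta_1,\ldots,\theta_d)$ if and only if $\tau_\varphi$ has a realization over $K$ whose first $d+3$ branch points are $0,\infty,1,\theta_1,\ldots,\theta_d$.
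\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{thm:main}, $\varphi$ defines the projection to the first $d$ coordinates of the solution set of a system $\Sigma$ over $\Q$. Apply the construction of \S\ref{sec:staudt} with $f_j=x_j$ for $j\leq d$. Then
\[
 x_j=(3j-1)F_{3j-2}-(3j-2)F_{3j-1}.
\]
Add symbols $\theta_1,\ldots,\theta_d$ to $I_0$, and add the linear equations
\[
 \theta_j=(3j-1)u_{3j-2}-(3j-2)u_{3j-1}
\]
to $\Sigma'$. The values $0,1,\theta_1,\ldots,\theta_d$ are distinct and do not depend on $z$. So all but finitely many $z$ still give distinct values to the symbols of $I_0$.

Steps~2--4 are unchanged. They give a diagram that has a $K$-solution with the prescribed values of $0,\infty,1,\theta_1,\ldots,\theta_d$ if and only if $K\models\varphi(\theta_1,\ldots,\theta_d)$. List these $d+3$ symbols first, and apply Proposition~\ref{prop:type}.
\end{proof}

\begin{corollary}
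Let $T$ be transcendental over $\Q$. No algorithm decides whether a given ramification type has a realization over $\Q(T)$ whose first four branch points are $0,\infty,1,T$.
\end{corollary}

\begin{proof}
The field $\Q(T)$ avoids $C$, since $C$ has positive genus and $C(\Q)=\varnothing$. Denef proved that no algorithm decides whether a polynomial equation with coefficients in $\mathbb Z[T]$ has a solution in $\Q(T)$ \cite{Denef}. The solvability of such an equation is a statement $\varphi(T)$, with $\varphi$ an existential formula in the language of rings. Apply Theorem~\ref{thm:sets} with $d=1$.
\end{proof}

Our argument lets the group grow, and it uses the type to keep each factor of $\Gamma^s$ unramified outside four points. We do not know whether either feature can be removed.

\begin{question}
Are the following statements true?
\begin{enumerate}
\item Hilbert's tenth problem over $\Q$ reduces to deciding, given $G$ and $r$, whether $G$ has a regular realization over $\Q$ with at most $r$ branch points.
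\item For each fixed finite group $G$, the set of ramification types with group $G$ that are realizable over $\Q$ is decidable.
\end{enumerate}
\end{question}

{\small
\begin{thebibliography}{DDH89}

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[DDH89]{DDH}
S.~Diaz, R.~Donagi and D.~Harbater, \emph{Every curve is a Hurwitz space}, Duke Math. J. \textbf{59} (1989), 737--746.

\bibitem[D\`eb26]{Debes}
P.~D\`ebes, \emph{Hurwitz spaces and inverse Galois theory}, arXiv:2601.06532.

\bibitem[Den78]{Denef}
J.~Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. \textbf{242} (1978), 391--399.

\bibitem[DF94]{DF}
P.~D\`ebes and M.~D. Fried, \emph{Nonrigid constructions in Galois theory}, Pacific J. Math. \textbf{163} (1994), 81--122.

\bibitem[Fal83]{Faltings}
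G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[FV91]{FV}
M.~D. Fried and H.~V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. \textbf{290} (1991), 771--800.

\bibitem[JY23]{JY}
W.~Johnson and J.~Ye, \emph{Curve-excluding fields}, arXiv:2303.06063.

\bibitem[Koe04]{Koe}
J.~Koenigsmann, \emph{The regular inverse Galois problem over non-large fields}, J. Eur. Math. Soc. \textbf{6} (2004), 425--434.

\bibitem[MM18]{MM}
G.~Malle and B.~H. Matzat, \emph{Inverse Galois theory}, 2nd ed., Springer, 2018.

\bibitem[Mn\"e88]{Mnev}
N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, in Topology and geometry: Rohlin Seminar, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

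\bibitem[Pop96]{Pop}
F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. (2) \textbf{144} (1996), 1--34.

\bibitem[Rob18]{Roberts}
D.~P. Roberts, \emph{Hurwitz--Belyi maps}, Publ. Math. Besan\c{c}on (2018), 25--67.

\bibitem[Stu87]{Sturmfels}
B.~Sturmfels, \emph{On the decidability of Diophantine problems in combinatorial geometry}, Bull. Amer. Math. Soc. \textbf{17} (1987), 121--124.

\bibitem[Sun26]{Sun}
Z.-W. Sun, \emph{27 unknowns for Hilbert's tenth problem over the rationals}, arXiv:2610.20691.

\bibitem[Vak06]{Vakil}
R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem[V\"ol96]{Vol}
H.~V\"olklein, \emph{Groups as Galois groups}, Cambridge University Press, 1996.

\bibitem[Ye26]{Ye}
J.~Ye, \emph{The regular inverse Galois problem over fields avoiding a curve}, arXiv:2610.19689.

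\end{thebibliography}
}

\end{document}
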